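\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Boundary singularities of fractional harmonic maps]{Minimizing fractional harmonic maps\\ can be singular at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the boundary regularity theorem of Schoen and Uhlenbeck has no fractional counterpart for general targets. For every $s\in[1/2,1)$ and every large $n$, we construct a smooth, closed, connected manifold $N$ and a minimizing $s$-harmonic map from a half-space of $\R^n$ into $N$ which is constant outside the half-space, smooth inside it, and discontinuous at one boundary point.

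We first show that, in the limit of large dimension, no multiplier of Pohozaev type has a sign.

A duality argument then produces a stationary homogeneous map, around which we build the target.
\end{abstract}

\maketitle

\section{Introduction}

Fractional harmonic maps were introduced by Da Lio and Rivi\`ere \cite{DLR11} as a nonlocal version of harmonic maps. Given $s\in(0,1)$ and a bounded open set $\Omega\subset\R^n$, the energy of $u:\R^n\to\R^M$ is
$$\mathcal E_s(u,\Omega):=\frac{C_{n,s}}2\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,$$
where $C_{n,s}$ is the constant in the definition of $(-\Delta)^s$. Let $N\subset\R^M$ be a smooth closed submanifold, that is, a compact one without boundary. A map $u:\R^n\to N$ of finite energy is a \emph{minimizing $s$-harmonic map} in $\Omega$ if $\mathcal E_s(u,\Omega)\le\mathcal E_s(v,\Omega)$ for all $v:\R^n\to N$ that agree with $u$ outside $\Omega$.

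These maps have been studied from several points of view:
\begin{itemize}
\item \emph{Critical dimension:} half-harmonic maps from the line into a sphere are regular, see \cite{DLR11}.
\item \emph{Free boundaries:} for $s=1/2$, the harmonic extension of $u$ is a harmonic map with partially free boundary, see \cite{MS15}. Partial regularity for the latter goes back to \cite{DS89,HL89}, and mixed boundary conditions were considered in \cite{DG96}.
\item \emph{Interior singularities:} for sphere-valued maps, the size and the nature of the singular set are analyzed in \cite{MSY18,MP20,MPS21}. Recent developments include \cite{KNS26,HXZ26,BC26}.
\item \emph{Nonlocal minimal surfaces:} when $s<1/2$ and $N$ consists of two points, $\mathcal E_s$ is a multiple of the fractional perimeter of \cite{CRS10}.
\end{itemize}

For classical harmonic maps, the boundary is better behaved than the interior. Schoen and Uhlenbeck \cite{SU83} proved that, for \emph{every} closed target and in \emph{every} dimension, a minimizer is regular near each point at which the domain and the datum are smooth (see also \cite{HL87}). The heart of their theorem is that a minimizer in a half-space which is homogeneous of degree zero and has constant boundary values must be constant.

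It is natural to ask whether the same holds for $\mathcal E_s$. For $s<1/2$ the two-point target already says no. Indeed, a half-space minimizes the fractional perimeter \cite{CRS10}, so a minimizer can jump across the boundary. This is the \emph{stickiness} phenomenon of \cite{DSV17,DSV20,DSV26}. For $s\ge1/2$, a jump across a hypersurface has infinite energy, and one may expect the classical picture to return. To our knowledge, the question has remained open in this range, half-harmonic maps included.

We answer it in the negative, for every such $s$. Throughout the paper, $H:=\{x_1>0\}$.

\begin{theorem}[Boundary singularities]\label{MAIN}
Let $s\in[1/2,1)$. There exists $n_0(s)$ such that, for every $n\ge n_0(s)$, one can find a smooth, closed, connected submanifold $N$ of a Euclidean space, with $0\in N$, and a map $u:\R^n\to N$ with these properties:
\begin{itemize}
\item[(i)] $u=0$ in $\R^n\setminus H$;
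\item[(ii)] $u$ is homogeneous of degree zero, continuous in $\R^n\setminus\{0\}$, and smooth and nonconstant in $H$;
\item[(iii)] $u$ is a minimizing $s$-harmonic map in every bounded open set $\Omega\subset H$, and it is the only one with its values outside $\Omega$.
\end{itemize}
\end{theorem}

Taking a smooth $\Omega\subset H$ which agrees with $H$ near the origin, we obtain:

\begin{corollary}[Failure of boundary regularity]\label{COR}
For $s$, $n$ and $N$ as above, there are a smooth bounded domain $\Omega$, a point $x_0\in\partial\Omega$, and a continuous datum $\R^n\setminus\Omega\to N$, constant near $x_0$, whose unique minimizer is smooth in $\Omega$ and has no limit at $x_0$ from inside $\Omega$.
\end{corollary}

The target depends on $s$ and $n$, and the proof gives no value for $n_0(s)$. We do not decide whether boundary singularities occur for round spheres or in low dimension, and we do not treat connected targets when $s<1/2$.

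Let us describe the proof. Classically, homogeneous boundary singularities are excluded by a Pohozaev identity: one multiplies the equation by a derivative of $u$ and a weight, and finds a quantity with a sign (see \cite{RS14} for the fractional version of such identities). We show that here \emph{no} weight works. For maps that are equivariant under the rotations fixing the $x_1$-axis, and in the limit $n\to\infty$, the fractional Laplacian reduces to the one-dimensional operators
\begin{equation}\label{LINF}
L_kh(\xi):=c_s\int_0^\infty\left(h(\xi)-(1+2t)^{-k/2}\,\E\,h\Big(\frac{\xi+\sqrt{2t}\,Z}{\sqrt{1+2t}}\Big)\right)\frac{dt}{t^{1+s}} .
\end{equation}
Here $k\in\N=\{0,1,\dots\}$ is the degree of a spherical harmonic in the tangential variables, $Z$ is a standard Gaussian variable, and $c_s:=s/\Gamma(1-s)$. We call \emph{profile of degree $k$} a function $h\in C^\infty(\R)$ such that $h=0$ on $(-\infty,0]$ and $h'\in C_c^\infty((0,\infty))$. If $k\ge1$, we also require that $h$ has compact support.

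\begin{theorem}[There are no Pohozaev multipliers]\label{MULT}
Let $s\in[1/2,1)$, $\beta>0$ and $I:=(0,\beta)$. Let $G$ be a distribution on $I$ such that
\begin{equation}\label{POS}
\langle G,h'L_kh\rangle\ge0
\end{equation}
for all $k\in\N$ and all profiles $h$ of degree $k$ with $\supp h'\subset I$. Then $G=0$.
\end{theorem}

For $s=1$ the operators are $-h''+\xi h'+kh$, and $G=e^{-\xi^2/2}$ satisfies \eqref{POS}. Thus Theorem~\ref{MULT} is a purely nonlocal fact.

One step of its proof resembles the argument of Dipierro, Savin and Valdinoci \cite{DSV20} for the genericity of stickiness. They show that a nonlocal minimal graph satisfies its equation even at a boundary point. Since far-away data enter this equation directly, continuity at that point is an overdetermined condition, which small perturbations destroy. Here, it is the multiplier that is overdetermined. An almost sticky profile, which rises from $0$ to $1$ in a thin boundary layer, gives equality in \eqref{POS} in the limit. Perturbing it away from the boundary yields one equation at the boundary point for each location of the perturbation, and these equations determine $G$. A boundary blow-up shows that this $G$ violates \eqref{POS}.

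By duality, Theorem~\ref{MULT} allows us to cancel the tangential force of a map by adding components to it. Adding components to solve a quadratic equation is a device familiar from Nash's embedding theorem \cite{Nas56}. Designing the variational problem around a given singular map is in the tradition of \cite{DG68,MoS16}. Minimality follows from the size of the Hardy constant in large dimension, as for the equator map in \cite{JK83}.

The paper is organized as follows. Section~\ref{S:RED} contains the reduction to one variable. Theorem~\ref{MULT} is proved in Section~\ref{S:MULT}. In Section~\ref{S:BAL} we construct a homogeneous map whose fractional Laplacian is orthogonal to its image, and in Section~\ref{S:TAR} we construct the target. Theorem~\ref{MAIN} is proved in Section~\ref{S:MIN}. Some estimates that are uniform in the dimension are proved in Appendix~\ref{APP}.

\section{Equivariant maps and their limit in large dimension}\label{S:RED}

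From now on $s\in[1/2,1)$ is fixed. We write $n=d+1$, $x=(x_1,x')\in\R\times\R^d$, and
$$\rho:=\frac{|x'|}{\sqrt d},\qquad \xi:=\frac{x_1}\rho,\qquad e:=\frac{x'}{|x'|}.$$
Let $Y_k$ be the vector formed by an orthonormal basis of the spherical harmonics of degree $k$ on $S^{d-1}$, multiplied by the constant which makes $|Y_k|\equiv1$. We take $Y_0=1$ and $Y_1(e)=e$. By rotation invariance, the derivative of $Y_k$ along a unit tangent vector has squared length $k(k+d-2)/(d-1)\le k^2$. Hence
\begin{equation}\label{YLIP}
|Y_k(e)-Y_k(e')|\le2k\,|e-e'|.
\end{equation}

Let $\mathbf Z$ be a standard Gaussian vector in $\R^{d+2k}$, independent of $Z$, and set
$$R_t:=\big|(1,0,\dots,0)+\sqrt{2t/d}\;\mathbf Z\big|.$$
We also allow $d=\infty$, in which case $R_t:=\sqrt{1+2t}$. On the product of a radial function and a harmonic polynomial of degree $k$, the heat flow of $\R^d$ acts as the radial heat flow of $\R^{d+2k}$. Therefore
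\begin{equation}\label{HEAT}
e^{t\Delta_{x'}}\big[f(\rho)Y_k(e)\big]=\E\big[R_t^{-k}f(R_t)\big]\,Y_k(e)\qquad\text{at points where }\rho=1 .
\end{equation}
Since $(-\Delta)^s=c_s\int_0^\infty(1-e^{t\Delta})\,t^{-1-s}dt$, a profile $h$ of degree $k$ satisfies
\begin{equation}\label{LD}
\begin{split}
(-\Delta)^s\big[h(\xi)Y_k(e)\big]&=\rho^{-2s}\,L_k^dh(\xi)\,Y_k(e),\qquad\text{where}\\
L_k^dh(\xi)&:=c_s\int_0^\infty\left(h(\xi)-\E\Big[R_t^{-k}\,h\Big(\frac{\xi+\sqrt{2t}\,Z}{R_t}\Big)\Big]\right)\frac{dt}{t^{1+s}} .
\end{split}
\end{equation}

We also need solutions of the Dirichlet problem. The Green function of $(-\Delta)^s$ in $H$ is (see \cite{BGR61,FW16})
\begin{align*}
\mathcal G(x,y)&=\frac{\Gamma(n/2)}{4^s\pi^{n/2}\Gamma(s)^2}\int_0^{4x_1y_1}\frac{\tau^{s-1}\,d\tau}{(\tau+|x-y|^2)^{n/2}}\\
&=\int_0^\infty t^{s-1}\,\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{n/2}}\,\Theta\Big(\frac{x_1y_1}t\Big)\,dt,
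\qquad \Theta(z):=\frac1{\Gamma(s)^2}\int_0^z\tau^{s-1}e^{-\tau}\,d\tau .
\end{align*}
The two expressions agree by Fubini's theorem. Let $p_t$ be the heat kernel of $\R$. For $F\in C_c((0,\infty))$ and $\xi>0$, define
\begin{equation}\label{KD}
\begin{split}
K_k^dF(\xi)&:=\int_0^\infty t^{s-1}\int_0^\infty p_t(\xi-y)\,\Theta\Big(\frac{\xi y}t\Big)\,W_t(y)\,dy\,dt,\\
W_t(y)&:=\E\big[R_t^{-k-2s}F(y/R_t)\big],
\end{split}
\end{equation}
and set $K_k^dF(\xi):=0$ for $\xi\le0$. By \eqref{HEAT}, the Green potential of $\rho^{-2s}F(\xi)Y_k(e)$ is $K_k^dF(\xi)\,Y_k(e)$. We call $K^d_kF$ the \emph{potential of degree $k$} with \emph{source} $F$. When $d=\infty$ we omit the superscript, in agreement with \eqref{LINF}.

The next three lemmas are proved in Appendix~\ref{APP}. In the first two, ``$d$ large'' includes $d=\infty$, and $C$ does not depend on $d$.

\begin{lemma}\label{LEML}
Let $h$ be a profile of degree $k$ and let $m\in\N$. Then $\|L_k^dh\|_{C^m(\R)}\le C$ for $d$ large, and $L_k^dh\to L_kh$ in $C^m_{\rm loc}(\R)$ as $d\to\infty$.
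\end{lemma}

\begin{lemma}\label{LEMK}
Let $k\in\{0,1\}$, $m\in\N$, and let $J,J'\subset(0,\infty)$ be compact. The following holds for $d$ large and all continuous $F$ supported in $J$.
\begin{itemize}
\item[(a)] $|K_k^dF(\xi)|\le C\|F\|_\infty\,\xi^p$ for all $\xi>0$, for each fixed $p\in(s-1,s)$ with $p\ge-k$.
\item[(b)] $\|K_k^dF\|_{C^{m+1,1/2}(J')}\le C\|F\|_{C^{m,1/2}}$.
\item[(c)] $\|K_k^dF\|_{C^m(J')}\le C\|F\|_\infty$ if $J\cap J'=\varnothing$.
\item[(d)] $K_k^dF\to K_kF$ pointwise as $d\to\infty$.
\item[(e)] If $0\le F\not\equiv0$, then $K^d_kF>0$ on $(0,\infty)$, and $(K_kF)'>0$ on a right neighborhood of $0$.
\end{itemize}
Moreover, for each $\xi_0>0$ there is $F\in C_c^\infty((0,\xi_0))$ such that $(K_0F)'(\xi_0)\ne0$.
\end{lemma}

For smooth $F$, it follows that the convergence in (d) holds in every $C^m_{\rm loc}((0,\infty))$. If $k=1$, it is also uniform on $(0,\infty)$, because (a) gives uniform decay at both ends.

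We denote by $\langle\cdot,\cdot\rangle_s$ the bilinear form of $(-\Delta)^s$ on $\R^n$, and we set $[\psi]_s^2:=\langle\psi,\psi\rangle_s$.

\begin{lemma}\label{LEMW}
Let $d$ be finite and large. Let $(f,V)$ be either $(h,L_k^dh)$, with $h$ a profile of degree $k$, or $(K_k^dF,F)$, with $k\in\{0,1\}$ and $F\in C_c^\infty((0,\infty))$. Then $U:=f(\xi)Y_k(e)$ extends to a bounded function in $H^s_{\rm loc}(\R^n)$ which is continuous in $\R^n\setminus\{0\}$, smooth in $H$, and zero outside $H$. Moreover,
$$\langle U,\psi\rangle_s=\int_H\rho^{-2s}\,V(\xi)\,Y_k(e)\cdot\psi\,dx$$
for every bounded, compactly supported $\psi\in H^s(\R^n)$ that vanishes outside $H$.
\end{lemma}

\section{Sticky profiles, far-away perturbations, and proof of Theorem~\ref{MULT}}\label{S:MULT}

In this section $d=\infty$. We assume that $G$ satisfies \eqref{POS}, and we write
$$Q_k(h):=\langle G,h'L_kh\rangle.$$

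\begin{lemma}\label{MONO}
$G$ is a nonincreasing function.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(I)$ and substitute $t=\tau/k$ in \eqref{LINF}. The expression in parentheses, and each of its $\xi$-derivatives, is bounded by $C\min\{\tau,1\}$. It tends to $(1-e^{-\tau})h$ as $k\to\infty$. Hence $k^{-s}L_kh\to h$ in $C^\infty_{\rm loc}$, and $\langle G,(h^2)'\rangle\ge0$. Every nonnegative test function is a limit of squares of test functions, so $G'\le0$.
\end{proof}

Next we consider almost sticky profiles. Fix a smooth $g\ge0$ supported in $[1,3]$, even about $2$, with $g'>0$ on $(1,2)$ and $\int g=1$. Let
$$f(x):=\int_0^xg,\qquad f_\delta(\xi):=f(\xi/\delta).$$

\begin{lemma}\label{JUMP}
The limit $G(0^+)$ is finite, and $Q_0(f_\delta)\to0$ as $\delta\searrow0$.
\end{lemma}

\begin{proof}
Let $\ell:=(-\partial^2)^sf$. Then $\ell=-\mathcal I*g'$, where $\mathcal I(z)$ is a positive multiple of $|z|^{1-2s}$ if $s>1/2$, and of $-\log|z|$ if $s=1/2$. The function $\ell$ is odd about $2$. Since $\mathcal I$ decreases in $|z|$,
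\begin{equation}\label{SIGN}
\ell(x)=-\int_1^2g'(y)\big[\mathcal I(x-y)-\mathcal I(x-4+y)\big]\,dy<0\qquad\text{for }x<2 .
\end{equation}

We compare $L_0$ with $(-\partial^2)^s$. Setting $D_t(y):=f_\delta(y)-f_\delta(y/R_t)\ge0$, we have
$$L_0f_\delta-(-\partial^2)^sf_\delta=c_s\int_0^\infty p_t*D_t\;\frac{dt}{t^{1+s}}.$$
Now $D_t\le C\log R_t\le Ct$ and $\int D_t\le3\delta(R_t-1)$. Thus $p_t*D_t\le C\min\{t,\delta\sqrt t,\delta\}$. Integrating in $t$, we obtain, for small $\delta$,
\begin{equation}\label{EXP}
L_0f_\delta(\delta x)=\delta^{-2s}\ell(x)+r_\delta(x),\qquad 0\le r_\delta\le C\e_\delta,\qquad \e_\delta:=\delta^{2-2s}|\log\delta| .
\end{equation}

Let $G_\delta(x):=G(\delta x)-G(2\delta)$. Since $\int g\ell=0$,
$$Q_0(f_\delta)=\int_1^3G_\delta\,g\,\big(\delta^{-2s}\ell+r_\delta\big)\,dx+G(2\delta)\int_1^3g\,r_\delta\,dx .$$
We estimate the first integral by Lemma~\ref{MONO}, \eqref{SIGN} and \eqref{EXP}. The contribution of $[2,3]$ is nonpositive. That of $[3/2,2]$ is at most $C\e_\delta G_\delta(3/2)$. That of $[1,3/2]$ is at most $-c\,\delta^{-2s}G_\delta(3/2)$. Hence, for small $\delta$,
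\begin{equation}\label{KEY}
0\le Q_0(f_\delta)\le-\frac c2\,\delta^{-2s}\big(G(3\delta/2)-G(2\delta)\big)+C\e_\delta\,|G(2\delta)| .
\end{equation}
In particular,
$$G(3\delta/2)\le G(2\delta)+C\delta^2|\log\delta|\,|G(2\delta)|.$$
Iterating along a geometric sequence of ratio $3/4$, we see that $G$ is bounded above near $0$. So $G(0^+)$ is finite, and \eqref{KEY} gives $Q_0(f_\delta)\to0$.
\end{proof}

We now perturb $f_\delta$ away from the boundary. Let $\Psi(z)$ be the probability that $Z>z$, and set
$$G_\star(\xi):=\int_0^\infty w^{s-1}\,\Psi\big(\sqrt{\xi^2+w}\big)\,dw .$$

\begin{lemma}\label{RIGID}
$G=\lambda G_\star$ in $I$, for some $\lambda\ge0$.
\end{lemma}

\begin{proof}
Let $v$ be a profile of degree $0$ with $\supp v'\subset I$. The quadratic form $Q_0$ is nonnegative. Lemma~\ref{JUMP} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{CROSS}
\int_IG\,\big(v'\,L_0f_\delta+f_\delta'\,L_0v\big)\,d\xi\longrightarrow0\qquad\text{as }\delta\searrow0.
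\end{equation}
With the substitution $w=\xi^2/(2t)$, we find that
$$L_0f_\delta(\xi)\longrightarrow c_s\int_0^\infty\Psi\Big(\frac\xi{\sqrt{2t}}\Big)\frac{dt}{t^{1+s}}=2^sc_s\,\xi^{-2s}G_\star(0),$$
locally uniformly in $(0,\infty)$. The second term in \eqref{CROSS} tends to $G(0^+)\,L_0v(0)$. By the same substitution,
$$L_0v(0)=-c_s\int_Iv'(\xi)\int_0^\infty\Psi\Big(\frac{\xi R_t}{\sqrt{2t}}\Big)\frac{dt}{t^{1+s}}\,d\xi=-2^sc_s\int_Iv'(\xi)\,\xi^{-2s}G_\star(\xi)\,d\xi .$$
Since $v'\in C_c^\infty(I)$ is arbitrary, we conclude that $G_\star(0)\,G=G(0^+)\,G_\star$. Finally, $G_\star$ is strictly decreasing, so $\lambda\ge0$ by Lemma~\ref{MONO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MULT}]
Suppose that $G\ne0$. By Lemma~\ref{RIGID}, we may assume that $G=G_\star/G_\star(0)$. We have
$$G_\star'(\xi)=-\frac\xi{\sqrt{2\pi}}\int_0^\infty\frac{w^{s-1}e^{-(\xi^2+w)/2}}{\sqrt{\xi^2+w}}\,dw,\qquad G_\star(0)=\frac{2^{s-1/2}\,\Gamma(s+\frac12)}{s\sqrt{2\pi}} .$$
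If $s>1/2$, this gives $G'(\xi)/\xi\to-2s/(2s-1)$ as $\xi\searrow0$. If $s=1/2$, it gives $G'(\xi)/(\xi|\log\xi|)\to-2c_0$, for some $c_0>0$. Hence
\begin{equation}\label{GEXP}
G(\xi)-e^{-\xi^2/2}=(1+o(1))\times\begin{cases}-\dfrac{\xi^2}{2(2s-1)}&\text{if }s>1/2,\\[3mm] -c_0\,\xi^2|\log\xi|&\text{if }s=1/2.\end{cases}
\end{equation}

We first compute the contribution of the Gaussian weight $d\mu:=e^{-\xi^2/2}d\xi$. The Mehler operator $P_th(\xi):=\E\,h((\xi+\sqrt{2t}Z)/R_t)$ is a self-adjoint contraction of $L^2(\mu)$, and $(P_th)'=R_t^{-1}P_th'$. For $h\in C_c^\infty(I)$, an integration by parts gives
$$\int h'\,P_th\,d\mu=\frac1{1+R_t^{-1}}\int\xi h\,P_th\,d\mu\qquad\text{for all }t\ge0.$$
The factor on the right differs from $1/2$ by at most $\min\{t,1\}$. Also,
$$\int_0^\infty R_t^{-k}\min\{t,1\}\,\frac{dt}{t^{1+s}}\le Ck^{s-1}\qquad\text{for }k\ge1.$$
Consequently,
\begin{equation}\label{GAUSS}
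\left|\int h'L_kh\,d\mu-\frac12\int\xi h\,L_kh\,d\mu\right|\le Ck^{s-1}\,\|\xi h\|_{L^2(\mu)}\,\|h\|_{L^2(\mu)} .
\end{equation}

Now we blow up at the boundary. Fix $\phi\in C_c^\infty((0,\infty))$, and let $\e:=k^{-1/2}$ and $h_\e:=\phi(\cdot/\e)$. Write
$$A:=(1-\partial^2)^s,\qquad B:=(1-\partial^2)^{s-1}.$$
Substituting $t=\e^2\tau$ in \eqref{LINF} and using dominated convergence, we find that $\e^{2s}L_kh_\e(\e x)\to A\phi(x)$ locally uniformly as $k\to\infty$. For $h=h_\e$, the right side of \eqref{GAUSS} is $O(\e^{4-2s})$. Hence, by \eqref{GEXP},
\begin{align*}
\e^{2s-2}\,Q_k(h_\e)&\longrightarrow\frac12\int x\phi\,A\phi-\frac1{2(2s-1)}\int x^2\phi'A\phi&&\text{if }s>1/2,\\
\frac{Q_k(h_\e)}{\e|\log\e|}&\longrightarrow-c_0\int x^2\phi'A\phi&&\text{if }s=1/2 .
\end{align*}
To simplify these limits, we write $x^2\phi'=x(x\phi)'-x\phi$. The operator $x\,\partial\,x$ is antisymmetric. Moreover $\partial\,[A,x]=2s(A-B)$, since the symbol of the left side is $\omega\frac d{d\omega}(1+\omega^2)^s$. It follows that
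$$\int x^2\phi'A\phi=(2s-1)\int x\phi\,A\phi-2s\int x\phi\,B\phi .$$
In both cases, the limit is therefore a positive multiple of $\int x\phi\,B\phi$. So \eqref{POS} implies that
\begin{equation}\label{BESSEL}
\iint(x+y)\,\mathcal B(x-y)\,\phi(x)\,\phi(y)\,dx\,dy\ge0\qquad\text{for all }\phi\in C_c^\infty((0,\infty)),
\end{equation}
where
$$\mathcal B(z):=\frac1{\Gamma(1-s)}\int_0^\infty t^{-s}e^{-t}p_t(z)\,dt$$
is the kernel of $B$. Note that $0<\mathcal B(z)\le C|z|^{-s}$.

We take $\phi:=\eta^{-1}g(\cdot/\eta)-\tau g$ in \eqref{BESSEL} and let $\eta\searrow0$. The self-interaction of the first summand is $O(\eta^{1-s})$. Thus
$$-2\tau\int y\,\mathcal B(y)\,g(y)\,dy+C\tau^2\ge0 .$$
This is false for small $\tau>0$, and the proof is complete.
\end{proof}

\section{Balancing the forces}\label{S:BAL}

A \emph{system} $\mathcal S$ is a finite list of profiles $h_i$ and sources $F_j$, each with an assigned degree. Its \emph{residual} in dimension $d$ is the compactly supported function
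$$\Res_d(\mathcal S):=\sum_ih_i'\;L^d_{k_i}h_i+\sum_jF_j\;(K^d_{k_j}F_j)' .$$
Our goal is to find a system with zero residual for every large finite $d$. Residuals add when systems are joined. Multiplying all the entries of a system by $\lambda$ multiplies its residual by $\lambda^2$.

We first fix the interval in which we work. Take $0\le F_\star\in C_c^\infty((0,\infty))$, not identically zero, and let $w_\star:=K_1F_\star$. By Lemma~\ref{LEMK}, $w_\star$ is positive, tends to zero at both ends, and has positive derivative near $0$. Let $\beta$ be the largest point at which $w_\star$ takes a given small regular value. Then
\begin{equation}\label{BETA}
\supp F_\star\subset I:=(0,\beta),\qquad w_\star'(\beta)<0,\qquad w_\star<w_\star(\beta)\ \text{ on }(\beta,\infty).
\end{equation}
The source $F_\star$ has degree $1$. All other sources will have degree $0$.

For a compact interval $J\subset I$, let $X_J$ be the closure in $C^{2,1/2}(\R)$ of the smooth functions supported in $J$. Let $X:=\bigcup_JX_J$. A system is \emph{carried by $J$} if its sources belong to $X_J$ and the derivatives of its profiles are supported in $J$. For $d$ large its residual then belongs to $X_J$, by Lemmas~\ref{LEML} and~\ref{LEMK}(b).

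The next result provides one system that can absorb small errors on any interval.

\begin{proposition}\label{CORR}
There is a system $\mathcal S_0$ with smooth sources, carried by a compact interval $J_0\subset I$, with the following property. For each compact interval $J$ with $J_0\subset J\subset I$ there is $\eta>0$ such that, for all large $d\le\infty$ and all $r\in X_J$ with $\|r\|_{X_J}<\eta$, some system $\mathcal S_0(d,r)$ carried by $J$ satisfies
$$\Res_d(\mathcal S_0(d,r))=\Res_d(\mathcal S_0)+r .$$
Its profiles are those of $\mathcal S_0$, multiplied by numbers in $[1/2,2]$. It has as many sources $F_j$ as $\mathcal S_0$, and
$$\|F_j\|_{X_J}\le C,\qquad \sum_j|(K^d_0F_j)'|\ge c\quad\text{on }J,$$
with $C,c>0$ independent of $d$ and $r$. If $d<\infty$ and $r$ is smooth, then the $F_j$ are smooth.
\end{proposition}

\begin{proof}
By Lemma~\ref{LEMK}(e), a nonnegative source has a potential with positive derivative near $0$. By the last assertion of that lemma and compactness, we can then find sources $A_1,\dots,A_p\in C_c^\infty(I)$ and open sets $U_1,\dots,U_p\subset(0,\infty)$ covering $(0,\beta]$, such that
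$$(K_0A_j)'\ne0\ \text{ on }U_j,\qquad U_j\cap\supp A_j=\varnothing .$$
Let $\{\zeta_j\}$ be a smooth partition of unity on $(0,\beta]$ subordinate to this cover, and set $\kappa_j^d:=\zeta_j/(K_0^dA_j)'$. For $d=\infty$ these functions are smooth on $I$. On a given compact subinterval they are defined for $d$ large, and they converge smoothly as $d\to\infty$.

Replacing each $A_j$ by $A_j+\kappa^d_j\varphi$ changes the residual by $\varphi+\mathcal T_d\varphi+\mathcal Q_d(\varphi)$, where
$$\mathcal T_d\varphi:=\sum_jA_j\,\big(K_0^d(\kappa_j^d\varphi)\big)',\qquad \mathcal Q_d(\varphi):=\sum_j\kappa_j^d\varphi\,\big(K_0^d(\kappa_j^d\varphi)\big)' .$$
By Lemma~\ref{LEMK}(b), the quadratic maps $\mathcal Q_d$ are uniformly bounded on $X_J$. By Lemma~\ref{LEMK}(c), the operators $\mathcal T_d$ are uniformly bounded from $C^0$ to $C^3$. Hence they are compact on $X_J$. Also, $\mathcal T_d\to\mathcal T_\infty$ in the operator norm of $X_J$. This follows from the same bound, from Lemma~\ref{LEMK}(d), and from the precompactness in $C^0$ of the unit ball of $X_J$.

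The range of $\mathcal T_\infty:X\to X$ lies in one space $X_{J_1}$. On this space, $1+\mathcal T_\infty$ has closed range of finite codimension. Therefore the quotient $X/(1+\mathcal T_\infty)X$ is finite dimensional. A linear functional $\Lambda$ on this quotient is continuous on $X_{J_1}$. Since $\Lambda=-\Lambda\circ\mathcal T_\infty$, it is continuous on every $X_J$. Thus $\Lambda$ defines a distribution on $I$ and is determined by it. By Theorem~\ref{MULT}, no nonzero $\Lambda$ annihilates all the functions $h'L_kh$ with $\supp h'\subset I$. So there are such profiles $v_1,\dots,v_q$ whose residuals span the quotient.

Let $\mathcal S_0$ consist of the $A_j$ and the $v_i$, and let $J_0$ carry it. We deform $\mathcal S_0$ into the system with sources $A_j+\kappa_j^d\varphi$ and profiles $\sqrt{1+\tau_i}\;v_i$. The equation to be solved for $(\varphi,\tau)\in X_J\times\R^q$ is
\begin{equation}\label{IFT}
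\varphi+\mathcal T_d\varphi+\sum_i\tau_i\,v_i'\,L^d_{k_i}v_i+\mathcal Q_d(\varphi)=r .
\end{equation}
For $d=\infty$, the linear part maps $X\times\R^q$ onto $X$. Any preimage of an element of $X_J$ has $\varphi\in X_J$, because the other terms lie in $X_{J_0}$. Hence the linear part is a surjective Fredholm operator from $X_J\times\R^q$ to $X_J$, and it has a bounded right inverse. By norm convergence, the same holds for large $d$, with a uniform bound. The contraction principle then solves \eqref{IFT} for small $r$, with $\|\varphi\|_{X_J}+|\tau|\le C\|r\|_{X_J}$. The stated bounds follow if $\eta$ is small.

It remains to prove smoothness when $d<\infty$ and $r$ is smooth. In this case $L_0^d$ is the restriction to axially symmetric functions of an elliptic classical pseudodifferential operator of order $2s$ on $S^{n-1}$. On $(0,\infty)$ it is inverted by $K_0^d$. Hence $\partial K_0^d$ is pseudodifferential of order $1-2s\le0$ there, and so are its iterated commutators with $\partial$. In particular $\mathcal T_d\varphi$ is smooth, and \eqref{IFT} says that $\varphi+\mathcal Q_d(\varphi)$ is smooth.

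Suppose that $\varphi\in C^{m,1/2}$ for some $m\ge2$. We differentiate $m-2$ times and take a difference quotient. The difference quotients $\psi$ of $\varphi^{(m-2)}$ then satisfy
$$\|\psi+D\mathcal Q_d(\varphi)\psi\|_{C^{2,1/2}}\le C,$$
with $C$ independent of the increment. For $\eta$ small, $D\mathcal Q_d(\varphi)$ has norm at most $1/2$ on $C^{2,1/2}$ functions supported in a fixed neighborhood of $J$. This smallness does not depend on $m$. Hence $\varphi\in C^{m+1,1/2}$, and $\varphi$ is smooth by induction.
\end{proof}

\begin{proposition}\label{ONTO}
Every element of $X$ is the residual, for $d=\infty$, of a system carried by a compact subinterval of $I$ whose sources have degree $0$.
\end{proposition}

\begin{proof}
These residuals form a convex cone $\mathcal C\subset X$. By Proposition~\ref{CORR}, for every $J$ the set $\mathcal C-\Res_\infty(\mathcal S_0)$ contains a ball of $X_J$ centered at $0$. In particular, $\mathcal C$ has an algebraically interior point. If $\mathcal C\ne X$, the Hahn--Banach theorem gives a nonzero linear functional on $X$ which is nonnegative on $\mathcal C$. This functional is bounded below on a ball of each $X_J$, hence it is continuous there. It therefore defines a nonzero distribution satisfying \eqref{POS}, against Theorem~\ref{MULT}.
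\end{proof}

We now assemble the final system. Given a system and a dimension $d$, we list its potentials in a vector $\gamma^w$ and its profiles in a vector $\gamma^h$. This gives a curve $\gamma=(\gamma^w,\gamma^h):(0,\infty)\to\R^P$. The corresponding \emph{force} is $V=(V^w,V^h)$, where $V^w$ lists the sources and $V^h$ lists the functions $L^d_{k_i}h_i$. The residual is then $V\cdot\gamma'$.

\begin{proposition}\label{SYS}
There are $P\in\N$, $0<a<b$, and positive $\delta,c,C$ such that, for every large finite $d$, some system with $P$ smooth components has the following properties.
\begin{itemize}
\item[(P1)] $V\cdot\gamma'=0$ on $(0,\infty)$. The functions $V^w$ and $(\gamma^h)'$ are supported in $[a,b]$.
\item[(P2)] $|\gamma|+|V|\le C$ on $(0,\infty)$. On $[a-\delta,b+\delta]$ we have
$$\|\gamma\|_{C^{3,1/2}}+\|V\|_{C^{2,1/2}}\le C,\qquad|(\gamma^w)'|\ge c,\qquad|V^\flat|\ge c.$$
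Here $V^\flat$ is the part of $V^h$ corresponding to two distinguished profiles of degree~$0$.
\item[(P3)] The first component $\gamma_1=K_1^dF_\star$ is the only potential of positive degree. It satisfies
\begin{gather*}
\gamma_1\ge c\ \text{ on }[a-\delta,b+\delta],\\
\gamma_1'\ge c\ \text{ on }[a-\delta,a+\delta],\qquad\gamma_1'\le-c\ \text{ on }[b-\delta,b+\delta],\\
0<\gamma_1\le\gamma_1(a-\delta)\ \text{ on }(0,a-\delta],\qquad0<\gamma_1\le\gamma_1(b+\delta)\ \text{ on }[b+\delta,\infty).
\end{gather*}
\item[(P4)] A further profile $h_\star$ of degree $0$, independent of $d$, satisfies $h_\star'>0$ on $(a,b)$.
\end{itemize}
\end{proposition}

\begin{proof}
The distinguished profiles are two nonnegative, nonzero functions in $C_c^\infty(I)$ with disjoint supports. At every point one of them vanishes, and its image under $L_0$ is negative there. By Lemma~\ref{LEML}, this gives the lower bound on $V^\flat$.

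Let $\mathcal S_1$ consist of these two profiles and of $F_\star$. By Proposition~\ref{ONTO}, there is a system $\mathcal S_2$ with
$$\Res_\infty(\mathcal S_0)+\Res_\infty(\mathcal S_1)+\Res_\infty(\mathcal S_2)=0 .$$
Choose $J=[a,b]\subset I$ carrying all three systems. We take $a$ and $\beta-b$ so small that $w_\star'>0$ on $(0,a]$ and $w_\star'<0$ on $[b,\beta]$. Property (P3) then holds for small $\delta$ and large $d$. This follows from \eqref{BETA}, since $K_1^dF_\star\to w_\star$ uniformly and in $C^1_{\rm loc}$.

Let $\eta$ be given by Proposition~\ref{CORR} for this $J$. We replace the sources of $\mathcal S_2$ by close smooth approximations in $X_J$. We also add a small profile $h_\star$ with $\supp h_\star'=J$ and $h_\star'>0$ on $(a,b)$. Both changes can be made so small that the total residual for $d=\infty$ has norm less than $\eta/2$. By Lemmas~\ref{LEML} and~\ref{LEMK}, for large $d$ the total residual $r_d$ has norm less than $\eta$. It is smooth. Replacing $\mathcal S_0$ by $\mathcal S_0(d,-r_d)$ gives (P1). The remaining bounds follow from Proposition~\ref{CORR} and from Lemmas~\ref{LEML} and~\ref{LEMK}.
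\end{proof}

\section{A target adapted to the map}\label{S:TAR}

Let $\gamma$ and $V$ be given by Proposition~\ref{SYS}, and let $k_j$ be the degree of the $j$th component. For $y=(y^w,y^h)\in\R^P$ and $e\in S^{d-1}$, we set
$$\Xi(y,e):=\big(y_j\,Y_{k_j}(e)\big)_{j=1,\dots,P}.$$
We define
\begin{equation}\label{UDEF}
u(x):=\Xi(\gamma(\xi),e),\qquad\mathbf V(x):=\Xi(V(\xi),e)\qquad\text{for }x\in H\text{ with }x'\ne0 .
\end{equation}
We extend $u$ by continuity to $H$, and by zero outside $H$. By Lemma~\ref{LEMW}, $(-\Delta)^su=\rho^{-2s}\mathbf V$ in $H$. We need a target to which $\mathbf V$ is normal, with a bound that does not depend on $d$.

\begin{proposition}\label{TARGET}
After adding a zero coordinate to $u$ and $\mathbf V$, there is a smooth, closed, connected submanifold $N$ containing the image of $u$, such that
\begin{equation}\label{STAR}
\big|(q-u(x))\cdot\mathbf V(x)\big|\le C_\star\,|q-u(x)|^2
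\end{equation}
for all $q\in N$ and almost all $x\in H$. The constant $C_\star$ is independent of $d$.
\end{proposition}

\begin{proof}
All constants in Steps 1--3 are independent of $d$.

\emph{Step 1: a manifold containing the curve.} For $\xi\in(a-\delta,b+\delta)$, and for $v$ in the space of the variables $y^w$ with $v\perp(\gamma^w)'(\xi)$, we define
$$S(\xi,v):=\gamma(\xi)+\left(v,\;-\big(V^w(\xi)\cdot v\big)\,\frac{V^\flat(\xi)}{|V^\flat(\xi)|^2}\right).$$
Here $V^\flat$ is regarded as a vector in the space of the variables $y^h$, with zeros in the other entries.

The curve $\gamma$ is an immersion on $[a-\delta,b+\delta]$ by (P2), and it is injective there by (P3) and (P4). These properties are closed under the limits allowed by the bounds in (P2), so they hold uniformly in $d$. Hence, for a small $\delta'>0$, the restriction of $S$ to $\{|v|<\delta'\}$ is a smooth embedding with uniform $C^2$ and bi-Lipschitz bounds. We call its image $\Sigma_0$, and we may assume that $y_1\ge c/2$ on $\Sigma_0$. By (P1) and the definition of $S$, the vector $V(\xi)$ is normal to $\Sigma_0$ at $\gamma(\xi)$.

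For $\xi\le a$, the point $S(\xi,v)$ lies in the plane $\{y^h=0\}$. For $\xi\ge b$, it lies in the plane $\{y^h=\gamma^h(b)\}$. These planes are distinct and have the same dimension as $\Sigma_0$. We set
\begin{align*}
\Sigma_-&:=\{y^h=0,\ 0\le y_1<\gamma_1(a-\delta/2)\},\\
\Sigma_+&:=\{y^h=\gamma^h(b),\ 0\le y_1<\gamma_1(b+\delta/2)\},
\end{align*}
and $\Sigma:=\Sigma_-\cup\Sigma_0\cup\Sigma_+$. By (P3), $\Sigma$ contains the closure of $\gamma((0,\infty))$.

We claim that, for $\delta'$ small, there is $r_0>0$ such that:
\begin{itemize}
\item[(S1)] the points $S(\xi,v)$ with $\xi\in[a-\delta/4,b+\delta/4]$ are at distance at least $r_0$ from $\Sigma_-\cup\Sigma_+$;
\item[(S2)] if $\xi\notin[a-\delta/4,b+\delta/4]$, then every $y\in\Sigma$ with $|y-\gamma(\xi)|<r_0$ satisfies $y^h=\gamma^h(\xi)$.
\end{itemize}
Consider the left end; the right end is symmetric. By (P4), the $h_\star$-coordinate separates the plane $\{y^h=0\}$ from $\Sigma_+$ and from the points $S(\xi',v)$ with $\xi'\ge a+\delta$. For $\xi'\le a+\delta$ we use the coordinate $y_1$. By (P3), the values
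$$\gamma_1(a-\delta/2)<\gamma_1(a-\delta/4)<\gamma_1(a)$$
differ by at least $c\delta/4$. The first gap gives (S1). The second gives (S2), since $\gamma_1\le\gamma_1(a-\delta/4)$ on $(0,a-\delta/4]$.

By (S1), the sets $\Sigma_\pm$ come close only to the flat ends of $\Sigma_0$, which are relatively open in the same planes. Hence $\Sigma$ is a smooth embedded manifold, with boundary on $\{y_1=0\}$.

\emph{Step 2: the estimate in $\R^P$.} We claim that
\begin{equation}\label{PROF}
\big|(y-\gamma(\xi))\cdot V(\xi)\big|\le C\,|y-\gamma(\xi)|^2\qquad\text{for all }y\in\Sigma\text{ and }\xi>0 .
\end{equation}
If $|y-\gamma(\xi)|\ge r_0$, this holds because $V$ is bounded. Suppose then that $|y-\gamma(\xi)|<r_0$. If $\xi\in[a-\delta/4,b+\delta/4]$, then $y\in\Sigma_0$ by (S1), and \eqref{PROF} follows from Taylor's formula for $S$ and the normality of $V(\xi)$. Otherwise $V^w(\xi)=0$, and the left side of \eqref{PROF} vanishes by (S2).

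\emph{Step 3: rotation.} Let $N_0:=\Xi(\Sigma\times S^{d-1})$. The map $\Xi$ is an embedding of $\{y_1>0\}\times S^{d-1}$, because its first block $y_1e$ determines $e$. Where $y_1<c/2$, the set $\Sigma$ reduces to $\Sigma_\pm$, on which all the profile coordinates of positive degree vanish. The corresponding part of $N_0$ is an open subset of two parallel affine spaces, with free coordinates $y_1e\in\R^d$ and the remaining entries of $y^w$. Hence $N_0$ is a smooth embedded manifold without boundary. It contains the closure of the image of $u$, which is compact.

Let $q=\Xi(y,e')\in N_0$ and $u=\Xi(\gamma,e)$, with $\gamma=\gamma(\xi)$. Then
\begin{equation}\label{SPLIT}
(q-u)\cdot\mathbf V=(y-\gamma)\cdot V-\frac12\sum_{j:\,k_j\ge1}V_j\,y_j\,|Y_{k_j}(e')-Y_{k_j}(e)|^2 .
\end{equation}
Since $y_1,\gamma_1\ge0$, we also have
\begin{equation}\label{ANGLE}
|q-u|\ge|y_1e'-\gamma_1e|\ge\tfrac12\max\{y_1,\gamma_1\}\,|e'-e| .
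\end{equation}
If $j\ne1$, $k_j\ge1$ and $y_j\ne0$, then $y\in\Sigma_0$, so $y_1\ge c/2$. If $V_1\ne0$, then $\gamma_1\ge c$. In both cases, \eqref{YLIP} and \eqref{ANGLE} give
\begin{equation}\label{ANG2}
|Y_{k_j}(e')-Y_{k_j}(e)|\le C|q-u|
\end{equation}
for the index $j$ in question. The coordinates $y_j$ with $k_j\ge1$ are bounded on $\Sigma$. Hence the sum in \eqref{SPLIT} is bounded in absolute value by $C|q-u|^2$.

Next, $|y_j-\gamma_j|\le|q-u|$ if $j=1$ or $k_j=0$. For the other indices, \eqref{ANG2} gives
$$|y_j-\gamma_j|\le|q-u|+|y_j|\,|Y_{k_j}(e')-Y_{k_j}(e)|\le C|q-u| .$$
Thus $|y-\gamma|\le C|q-u|$. Together with \eqref{PROF} and \eqref{SPLIT}, this proves \eqref{STAR} for $q\in N_0$.

\emph{Step 4: closing up.} Take $\theta_0\in C_c^\infty(N_0,[0,1])$ equal to $1$ near the closure of the image of $u$. Let $t_0\in(0,1)$ be a regular value of $\theta_0$. The set
$$\Big\{(q,t)\in N_0\times\R\ :\ (t-1)^2=\frac{\theta_0(q)-t_0}{1-t_0}\Big\}$$
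is a smooth closed manifold. It contains the image of $(u,0)$, which is connected. Let $N$ be the component containing this image. Since $\mathbf V$ has no component in the new direction, \eqref{STAR} holds on $N$ with the same constant.
\end{proof}

\section{Minimality, and proof of Theorem~\ref{MAIN}}\label{S:MIN}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
For $d=n-1$ large, let $u$ be given by \eqref{UDEF} and let $N$ be given by Proposition~\ref{TARGET}. Claims (i) and (ii) follow from Lemma~\ref{LEMW} and (P4). By the same lemma, $u$ has finite energy in bounded sets.

Let $\Omega\subset H$ be bounded and open. Let $v:\R^n\to N$ have finite energy and agree with $u$ outside $\Omega$. Then $\psi:=v-u$ is admissible in Lemma~\ref{LEMW}. By \eqref{STAR},
\begin{align*}
\mathcal E_s(v,\Omega)-\mathcal E_s(u,\Omega)&=[\psi]_s^2+2\int_H\rho^{-2s}\,\mathbf V\cdot\psi\,dx\\
&\ge[\psi]_s^2-2C_\star\,d^{\,s}\int_{\R^n}\frac{|\psi|^2}{|x'|^{2s}}\,dx .
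\end{align*}
The symbol of $(-\Delta)^s$ dominates that of $(-\Delta_{x'})^s$. We can therefore apply the sharp fractional Hardy inequality \cite{Her77} in $\R^d$, for each fixed $x_1$, and obtain
$$[\psi]_s^2\ge\Lambda_d\int_{\R^n}\frac{|\psi|^2}{|x'|^{2s}}\,dx,\qquad\Lambda_d:=4^s\,\frac{\Gamma\big(\frac{d+2s}4\big)^2}{\Gamma\big(\frac{d-2s}4\big)^2}.$$
As $d\to\infty$ we have $\Lambda_d\sim(d/2)^{2s}$, while $C_\star$ does not depend on $d$. Thus $2C_\star d^{\,s}\le\Lambda_d/2$ for $d$ large, and
$$\mathcal E_s(v,\Omega)-\mathcal E_s(u,\Omega)\ge\frac12\,[v-u]_s^2 .$$
This proves (iii).
\end{proof}

\appendix

\section{Proofs of the technical statements in Section~\ref{S:RED}}\label{APP}

For fixed $k$, $p\in\R$ and $j\in\N$, and for $d$ large, we have
\begin{equation}\label{MOM}
\begin{gathered}
\E R_t^p\le C(1+t)^{p/2}\quad\text{for all }t>0,\\
|\E(R_t^2-1)|\le Ct\quad\text{and}\quad\E|R_t^2-1|^{2j}\le Ct^j\quad\text{for }t\le1 .
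\end{gathered}
\end{equation}
Moreover, $R_t\to\sqrt{1+2t}$ in probability as $d\to\infty$. Except for the negative moments, these facts follow from
$$R_t^2=1+2\sqrt{2t/d}\;\mathbf Z_1+(2t/d)\,|\mathbf Z|^2 .$$
For $0<p\le d/2$ and $d\ge4$, the function $|y|^{-p}$ is superharmonic in $\R^{d+2k}$, which gives $\E R_t^{-p}\le1$. It is also radially decreasing, which gives $\E R_t^{-p}\le(2t/d)^{-p/2}\,\E|\mathbf Z|^{-p}\le Ct^{-p/2}$.

\begin{proof}[Proof of Lemma~\ref{LEML}]
The $m$th derivative of the expression in parentheses in \eqref{LD} is
$$\Phi(\xi,1)-\E\,\Phi(\xi+\sqrt{2t}Z,R_t^2),\qquad\text{where }\ \Phi(y,\sigma):=\sigma^{-(k+m)/2}\,h^{(m)}(y/\sqrt\sigma).$$
It is bounded by \eqref{MOM}. Since $h'$ has compact support, the first and second derivatives of $\Phi$ are bounded by $C(1+\sigma^{-p})$ for some $p$, uniformly in $y$. By Taylor's formula and \eqref{MOM}, the expression is therefore $O(t)$ for $t\le1$, uniformly in $\xi$ and $d$. This proves the bound. Pointwise convergence follows by dominated convergence, and the bound with $m+1$ in place of $m$ upgrades it to $C^m_{\rm loc}$.
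\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMK}]
We have $|F(y)|\le C\|F\|_\infty\,y^{p-2s}$. Since $k+p\ge0$, \eqref{MOM} gives the same bound for $W_t$. By scaling,
$$\int_0^\infty t^{s-1}\int_0^\infty p_t(\xi-y)\,\Theta\Big(\frac{\xi y}t\Big)\,y^{p-2s}\,dy\,dt=C\,\xi^p .$$
Since $\Theta(z)\le C\min\{z^s,1\}$, this constant is finite: we use $p>s-1$ near $y=0$, and $p<s$ near $t=\infty$. This proves (a). Dominated convergence gives (d).

For $\xi\in J'$, we claim that
\begin{equation}\label{DEC}
K_k^dF=\frac1{\Gamma(s)}\int_0^1t^{s-1}\,p_t*W_t\,dt+\mathcal RF,\qquad\|\mathcal RF\|_{C^m(J')}\le C\|F\|_{L^1}.
\end{equation}
Indeed, for $t\ge1$, every $\xi$-derivative of $p_t(\xi-y)\Theta(\xi y/t)$ is bounded by $Ct^{-1/2}(y/t)^s$. By \eqref{MOM},
$$\int y^s|W_t(y)|\,dy\le Ct^{(1-s)/2}\|F\|_{L^1}.$$
So the integrand in \eqref{KD} and its derivatives are at most $Ct^{-1-s/2}\|F\|_{L^1}$. For $t\le1$, we recall that $\Theta(\infty)=1/\Gamma(s)$. Every $\xi$-derivative of $p_t(\xi-y)\big(\Theta(\infty)-\Theta(\xi y/t)\big)$ is $O(e^{-c/t})$, uniformly in $y>0$. This comes from the first factor if $y\le\xi/2$, and from the second otherwise. Thus \eqref{DEC} holds.

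By \eqref{MOM}, $\|W_t\|_{C^{m,1/2}(\R)}\le C\|F\|_{C^{m,1/2}}$. Hence
$$\|\partial^{m+j}(p_t*W_t)\|_\infty\le C\,t^{1/4-j/2}\,\|F\|_{C^{m,1/2}}\qquad\text{for }j=1,2 .$$
Since $s\ge1/2$, the function $t^{s-5/4}$ is integrable on $(0,1)$, and
$$\int_0^1t^{s-1}\min\big\{t^{-1/4},\,|z|\,t^{-3/4}\big\}\,dt\le C|z|^{1/2}.$$
This proves (b).

Suppose that $J\cap J'=\varnothing$. For $y$ in a small neighborhood of $J'$, the event $y/R_t\in J$ forces $|R_t^2-1|\ge c$. By \eqref{MOM}, we then have $|W_t(y)|\le Ct^j\|F\|_\infty$ for $t\le1$ and any fixed $j$. For the other values of $y$, the derivatives of $p_t(\xi-y)$ are exponentially small. Hence \eqref{DEC} gives (c).

Positivity in (e) is clear. If $d=\infty$, then $R_t\ge1$, so $W_t$ is supported in $\{y\ge\min J\}$. We write $\Theta(z)=z^s\Theta_1(z)$, where $\Theta_1>0$ is smooth on $[0,\infty)$ with bounded derivatives. Differentiating under the integral sign in \eqref{KD}, we see that $\xi^{-s}K_kF(\xi)$ is $C^1$ up to $\xi=0$ and positive there. This gives (e).

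Finally, let $d=\infty$ and $k=0$. By \eqref{DEC}, for sources supported just to the left of $\xi_0$ we have $(K_0F)'(\xi_0)=\int\kappa(\eta)F(\eta)\,d\eta$, where
$$\kappa(\eta)=\frac1{\Gamma(s)}\int_0^1t^{s-1}R_t^{1-2s}\,p_t'(\xi_0-R_t\eta)\,dt+O(1).$$
Let $z:=\xi_0-\eta>0$ be small. Then $\xi_0-R_t\eta=z+O(t)$, so $p_t(\xi_0-R_t\eta)$ is comparable to $p_t(z)$. Since $p_t'(x)=-xp_t(x)/(2t)$,
$$\kappa(\eta)\le-cz\int_0^1t^{s-2}p_t(z)\,dt+C\int_0^1t^{s-1}p_t(z)\,dt+C\le-cz^{2s-2}+C|\log z| .$$
This is negative for small $z$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMW}]
If $f$ is a profile, then $U$ is homogeneous of degree zero and smooth away from the origin. Hence $U\in H^1_{\rm loc}$, and \eqref{LD} holds in the sense of distributions in $H$.

If $f$ is a potential, then $U$ is the Green potential of $\mathbf F:=\rho^{-2s}F(\xi)Y_k(e)$. This function is smooth in $H$, and it is bounded by a multiple of $|x|^{-2s}$ because $d$ is fixed. The truncations $\chi_{B_j}\mathbf F$ belong to $L^{2n/(n+2s)}$. Their Green potentials $U_j$ are therefore the finite energy solutions of the corresponding Dirichlet problems in $H$. By Lemma~\ref{LEMK}(a), applied to $|F|$ with $k=p=0$, the $U_j$ are uniformly bounded and converge to $U$ almost everywhere. Testing their equations with $\zeta^2U_j$, where $\zeta$ is a cutoff function, gives a uniform bound in $H^s_{\rm loc}$. Thus $U\in H^s_{\rm loc}$ and $(-\Delta)^sU=\mathbf F$ in $H$. Interior regularity gives smoothness in $H$. Lemma~\ref{LEMK}(a) with $p=s/2$ gives continuity on $\partial H\setminus\{0\}$.

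In both cases the weak formulation holds for $\psi\in C_c^\infty(H)$. The general case follows by translating $\psi$ into $H$ and mollifying.
\end{proof}

\begin{thebibliography}{MPS21}

\bibitem[BC26]{BC26} M. Badran and G. Cozzi, \emph{Uniform small energy regularity for fractional geometric problems}, arXiv:2605.06128.

\bibitem[BGR61]{BGR61} R. M. Blumenthal, R. K. Getoor and D. B. Ray, \emph{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. 99 (1961), 540--554.

\bibitem[CRS10]{CRS10} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem[DLR11]{DLR11} F. Da Lio and T. Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $\frac12$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem[DeG68]{DG68} E. De Giorgi, \emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico}, Boll. Un. Mat. Ital. (4) 1 (1968), 135--137.

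\bibitem[DSV17]{DSV17} S. Dipierro, O. Savin and E. Valdinoci, \emph{Boundary behavior of nonlocal minimal surfaces}, J. Funct. Anal. 272 (2017), 1791--1851.

\bibitem[DSV20]{DSV20} S. Dipierro, O. Savin and E. Valdinoci, \emph{Nonlocal minimal graphs in the plane are generically sticky}, Comm. Math. Phys. 376 (2020), 2005--2063.

\bibitem[DSV26]{DSV26} S. Dipierro, O. Savin and E. Valdinoci, \emph{Regularity of the trace of nonlocal minimal graphs}, arXiv:2601.20484.

\bibitem[DG96]{DG96} F. Duzaar and J. F. Grotowski, \emph{A mixed boundary value problem for energy minimizing harmonic maps}, Math. Z. 221 (1996), 153--167.

\bibitem[DS89]{DS89} F. Duzaar and K. Steffen, \emph{A partial regularity theorem for harmonic maps at a free boundary}, Asymptotic Anal. 2 (1989), 299--343.

\bibitem[FW16]{FW16} M. M. Fall and T. Weth, \emph{Monotonicity and nonexistence results for some fractional elliptic problems in the half-space}, Commun. Contemp. Math. 18 (2016), 1550012.

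\bibitem[HL87]{HL87} R. Hardt and F.-H. Lin, \emph{Mappings minimizing the $L^p$ norm of the gradient}, Comm. Pure Appl. Math. 40 (1987), 555--588.

\bibitem[HL89]{HL89} R. Hardt and F.-H. Lin, \emph{Partially constrained boundary conditions with energy minimizing mappings}, Comm. Pure Appl. Math. 42 (1989), 309--334.

\bibitem[HXZ26]{HXZ26} Y. He, C.-L. Xiang and G.-F. Zheng, \emph{Optimal first order global regularity for fractional harmonic maps into spheres}, arXiv:2611.19817.

\bibitem[Her77]{Her77} I. W. Herbst, \emph{Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. 53 (1977), 285--294.

\bibitem[JK83]{JK83} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983), 146--161.

\bibitem[KNS26]{KNS26} K. Kim, S. Nowak and Y. Sire, \emph{Fine regularity of fractional harmonic maps and applications}, arXiv:2602.15715.

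\bibitem[MP20]{MP20} V. Millot and M. Pegon, \emph{Minimizing $1/2$-harmonic maps into spheres}, Calc. Var. Partial Differential Equations 59 (2020), no. 55.

\bibitem[MPS21]{MPS21} V. Millot, M. Pegon and A. Schikorra, \emph{Partial regularity for fractional harmonic maps into spheres}, Arch. Ration. Mech. Anal. 242 (2021), 747--825.

\bibitem[MS15]{MS15} V. Millot and Y. Sire, \emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015), 125--210.

\bibitem[MSY18]{MSY18} V. Millot, Y. Sire and H. Yu, \emph{Minimizing fractional harmonic maps on the real line in the supercritical regime}, Discrete Contin. Dyn. Syst. 38 (2018), 6195--6214.

\bibitem[MoS16]{MoS16} C. Mooney and O. Savin, \emph{Some singular minimizers in low dimensions in the calculus of variations}, Arch. Ration. Mech. Anal. 221 (2016), 1--22.

\bibitem[Nas56]{Nas56} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) 63 (1956), 20--63.

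\bibitem[RS14]{RS14} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. 213 (2014), 587--628.

\bibitem[SU83]{SU83} R. Schoen and K. Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\end{thebibliography}

\end{document}
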